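\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generic completeness of Floquet solutions\\ for periodic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Floquet solutions of a linear periodic delay differential equation can be incomplete, and the equation can have nonzero solutions that decay faster than every exponential. We prove, for real systems of any dimension with a single delay, that both defects are absent for generic coefficients if and only if the delay is not an integer multiple of the period. When the ratio of delay and period is a non-integer rational number we give an explicit open and dense condition, which permits the delayed coefficient to change sign. As a consequence, the Floquet solutions are complete at every nondegenerate periodic orbit of a generic nonlinear equation with one delay.
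\end{abstract}

\noindent\textbf{AMS subject classifications.} 34K06, 34K08, 34K13

\noindent\textbf{Key words.} delay differential equations, Floquet theory, completeness, small solutions

\section{Introduction}\label{sec:intro}

The dynamics near a periodic orbit of a delay differential equation (DDE) with one delay is described to first order by a linear system
\begin{equation}\label{eq:dde}
 \dot x(t)=A(t)x(t)+B(t)x(t-\tau)
\end{equation}
with real periodic $n\times n$ matrices $A$ and $B$. We scale time such that the period is $1$, which makes $\tau>0$ the ratio of delay and period. The generalized eigenvectors belonging to nonzero eigenvalues (Floquet multipliers) of the time-$1$ map $T$ generate the \emph{Floquet solutions} $e^{\lambda t}\sum_jt^jp_j(t)$, where the $p_j$ are periodic. For an ordinary differential equation these span all solutions. For a DDE the corresponding statements would be that
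\begin{enumerate}
\item[(i)] the Floquet solutions are \emph{complete}: their initial segments span a dense subspace of the state space, and
\item[(ii)] no nonzero solution is \emph{small}, that is, decays faster than every exponential.
\end{enumerate}
If (ii) fails then two different solutions can have identical components in all Floquet eigenspaces.

For constant coefficients both statements hold precisely if $\det B\neq0$, and so they hold generically. This is part of the theory of Henry, Manitius and Verduyn Lunel \cite{H70,M80,VL86}, which rests on the growth of the characteristic matrix in the complex plane.

The study of Floquet solutions for periodic coefficients goes back to Hahn and Stokes \cite{H61,S62}. It is best developed for integer $\tau$. In this case a scalar equation whose coefficient $B$ has isolated zeros has nonzero small solutions exactly if $B$ changes sign; see Hale and Verduyn Lunel \cite{HL93}, and \cite{VL01,FL07} for extensions and numerical tests. Thus, small solutions can persist under all perturbations of the coefficients. The monograph of Kaashoek and Verduyn Lunel \cite{KL22} derives completeness theorems from characteristic matrices and includes examples with other rational $\tau$. A different approach, based on counting zeros, applies to scalar and cyclic systems with feedback of fixed sign \cite{MS96}.

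For arbitrary $\tau$, Sieber and Szalai \cite{SS11}, correcting \cite{SSH06}, constructed a characteristic matrix that captures all multipliers outside any given neighborhood of the origin. Its dimension grows as the neighborhood shrinks. Lentjes and de Wolff \cite{LW26} capture all multipliers at once with a characteristic operator. These results describe the multipliers and their Jordan chains. They leave open whether the multipliers account for all solutions in the sense of (i) and (ii).

We settle this question for generic equations. \emph{In every dimension, {\rm(i)} and {\rm(ii)} hold for generic $A$ and $B$ if and only if $\tau$ is not an integer} (Theorem~\ref{thm:main}). No sign condition, invertibility of $B$ or Diophantine condition on $\tau$ is needed. After some preparations in \S\ref{sec:setup} we show in \S\ref{sec:integer} why integer delays are exceptional. For all other rational delays \S\ref{sec:rational} gives an explicit sufficient condition. It shows, for example, that $\dot x(t)=\sin(2\pi t)\,x(t-1/3)$ satisfies (i) and (ii) in spite of the sign changes. Irrational delays are treated in \S\ref{sec:irrational}, with one estimate deferred to Appendix~\ref{sec:app}.

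In an autonomous nonlinear DDE the period of an orbit moves when the equation is perturbed, so the exceptional delays can be avoided. We use this in \S\ref{sec:nonlinear} to prove that (i) and (ii) hold at all nondegenerate periodic orbits of $\dot x(t)=F(x(t),x(t-1))$ for generic $F$.

\section{The Floquet property and the characteristic operator}\label{sec:setup}

We write $\T=\R/\Z$. Coefficients are real, and solutions of \eqref{eq:dde} may be complex. A solution on $[s,\infty)$ is a continuous function that satisfies \eqref{eq:dde} for $t>s+\tau$. It is \emph{small} if $e^{\gamma t}x(t)\to0$ as $t\to\infty$ for every $\gamma$. The time-$1$ map $T$ acts on $C([-\tau,0];\C^n)$ and has a compact power \cite{HL93}.

\begin{definition}
Equation \eqref{eq:dde} has the \emph{Floquet property} if every small solution vanishes identically and the generalized eigenvectors of $T$ for nonzero eigenvalues span a dense subspace of $C([-\tau,0];\C^n)$.
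\end{definition}

\begin{theorem}[Generic completeness]\label{thm:main}
Let $n\geq1$, $\tau>0$ and $1\leq r\leq\infty$. If $\tau\notin\Z$ then \eqref{eq:dde} has the Floquet property for all $(A,B)$ in a dense $G_\delta$ subset of $C^r(\T;\R^{n\times n})^2$. If $\tau\in\Z$ then the Floquet property fails on a nonempty open subset of this space.
\end{theorem}

The proof occupies this and the following three sections.

\paragraph*{The Floquet transform of a small solution}
Let $x$ be a small solution on $[0,\infty)$. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and set $u(t)=\chi(t-\tau)x(t)$, extended by zero to $\R$. The residual $f=\dot u-Au-Bu(\cdot-\tau)$ is supported in $[\tau,2\tau+1]$ and bounded by $C\max_{[0,\tau]}|x|$. Since $x$ is small,
\[
 X(\mu)=\sum_{m\geq0}\mu^m\,u(\cdot+m)\big|_{[0,1]}
\]
is an entire function with values in $L^2(0,1)$. The periodic function $u_\lambda(t)=\sum_{m\in\Z}e^{-\lambda(t+m)}u(t+m)$ equals $e^{-\lambda t}X(e^{-\lambda})$ on $[0,1]$. If we define $f_\lambda$ in the same way then
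\begin{equation}\label{eq:delta}
 \Delta(\lambda)u_\lambda=f_\lambda,\quad\text{where}\quad
 \Delta(\lambda)v=\dot v+\lambda v-Av-e^{-\lambda\tau}Bv(\cdot-\tau)
\end{equation}
is the characteristic operator (see \cite{LW26}, and \cite{K93} for the transform). We regard $\Delta(\lambda)$ as a map from $H^1(\T)$ to $L^2(\T)$. It is Fredholm of index zero, analytic in $\lambda$, and invertible for large $\re\lambda$. Hence it is invertible outside a discrete set. From \eqref{eq:delta} and Cauchy's estimate we get
\begin{align}
 \|X(e^{-\lambda})\|&\leq Ce^{C|\re\lambda|}\,\|\Delta(\lambda)^{-1}\|_{L^2\to L^2}\max_{[0,\tau]}|x|,\label{eq:Xbound}\\
 \|u\|_{L^2(m,m+1)}&\leq R^{-m}\max_{|\mu|=R}\|X(\mu)\|.\label{eq:cauchy}
\end{align}

\paragraph*{Dependence on the coefficients}
Consider the space of all triples $(\tau,A,B)$ with continuous $A$ and $B$, using the maximum norm. Let $\mathcal S_j$ be the set of triples that admit a small solution on $[0,\infty)$ whose restriction to $[0,\tau]$ has maximum norm $1$ and Lipschitz constant at most $j$.

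\begin{lemma}\label{thm:closed}
If a sequence in $\mathcal S_j$ converges then a subsequence of the corresponding solutions converges locally uniformly to a small solution of the limit equation with the same normalization. In particular, $\mathcal S_j$ is closed.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem and continuous dependence give a normalized limit solution. There are arbitrarily large $R$ such that the operator $\Delta(\lambda)$ of the limit equation is invertible on the segment $-\log R+i[0,2\pi]$. As a map from $H^1$ to $L^2$, $\Delta(\lambda)$ depends continuously on $(\lambda,\tau,A,B)$ in the operator norm. So \eqref{eq:Xbound} and \eqref{eq:cauchy} give $\|u\|_{L^2(m,m+1)}\leq C_RR^{-m}$ uniformly along the tail of the sequence. This bound passes to the limit. By \eqref{eq:dde} it implies pointwise decay at the same rate.
\end{proof}

The \emph{adjoint} of $(\tau,A,B)$ is the triple $(\tau,A(-t)^{\mathsf T},B(\tau-t)^{\mathsf T})$. Let $\mathcal G$ be the set of triples for which $\det B\neq0$ almost everywhere and neither the triple nor its adjoint lies in any $\mathcal S_j$.

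\begin{lemma}\label{thm:G}
The set $\mathcal G$ is a $G_\delta$ set, and all its elements have the Floquet property.
\end{lemma}

\begin{proof}
The measure of $\{\det B=0\}$ is upper semicontinuous in $B$, so the first claim follows from Lemma~\ref{thm:closed}. If $\det B\neq0$ almost everywhere then a solution that vanishes eventually vanishes identically. Thus any nonzero small solution would, after an integer shift and scaling, put the triple into some $\mathcal S_j$. This excludes nonzero small solutions for the equation and for its adjoint.

Let the functional $\nu$ annihilate all generalized eigenvectors for nonzero eigenvalues. Splitting off the spectrum of $T$ outside a small disc shows that $\|\nu\circ T^k\|\leq C_\epsilon\epsilon^k$ for every $\epsilon>0$. Let $\Phi(t,s)$ be the fundamental matrix of \eqref{eq:dde}, and define the row vector $y(s)=\nu(\Phi(\cdot,s)|_{[-\tau,0]})$ for $s\leq-\tau$. For $s<-2\tau$ we have \cite{HL93}
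\begin{align*}
 -\dot y(s)&=y(s)A(s)+y(s+\tau)B(s+\tau),\\
 \nu(x|_{[-\tau,0]})&=y(s)x(s)+\int_s^{s+\tau}y(\sigma)B(\sigma)x(\sigma-\tau)\d\sigma
\end{align*}
for all solutions $x$ on $[s-\tau,\infty)$. Moreover, $|y(s)|\leq C\|\nu\circ T^k\|$ for $s+\tau+k\in[-1,0]$. So $y(-t)^{\mathsf T}$ is a small solution of the adjoint equation, and $y=0$. Hence $\nu$ annihilates the range of the evolution map from time $-3\tau$ to time $0$.

Every evolution map over a time $\tau$ has dense range. Indeed, the new segment solves an ordinary differential equation with forcing $Bx(\cdot-\tau)$. Its initial value is arbitrary, and for each initial value the forcing ranges over a dense subset of $L^1$. We conclude that $\nu=0$.
\end{proof}

Since $C^\infty$ is dense in $C^r$, the first part of Theorem~\ref{thm:main} follows once we show that $\mathcal G$ is dense in $C^\infty$ for each fixed $\tau\notin\Z$.

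\section{Small solutions for integer delays}\label{sec:integer}

Consider first the scalar example
\begin{equation}\label{eq:example}
 \dot x(t)=\sin(2\pi t)\,x(t-\tau)
\end{equation}
with $\tau=1$. Let $\sigma$ be the primitive of $\sin(2\pi t)$ that vanishes at $t=\pm1/8$. Setting $x(t+m)=\sigma(t)^m/m!$ for $|t|\leq1/8$ and $m\geq1$, and $x=0$ elsewhere, we obtain a small solution on $[1,\infty)$. It exists because the delay carries a zero of the coefficient back to itself. This is the classical mechanism \cite{HL93,VL01}. The following version for systems proves the second part of Theorem~\ref{thm:main}, since its assumptions are open in $C^1$.

\begin{proposition}\label{thm:integer}
Let $\tau\in\Z$ and $A,B\in C^1$. Assume that the eigenvalues $b_1(t),\ldots,b_n(t)$ of $B(t)$ are real and distinct near some $t_0$, and that $b_1$ has a simple zero at $t_0$. Then \eqref{eq:dde} has a nonzero small solution.
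\end{proposition}

\begin{proof}
Near $t_0$ write $B=SB_0S^{-1}$ with $B_0=\operatorname{diag}(b_j)$, and put $A_0=S^{-1}(AS-\dot S)$. We look for $x$ in the form $x(t+m\tau)=S(t)x_m(t)$ for $t$ near $t_0$ and $m\geq1$, with $x=0$ elsewhere. The $x_m$ must be supported in a short interval $I$ and satisfy
\begin{equation}\label{eq:chain}
 \dot x_m=A_0x_m+B_0x_{m-1}.
\end{equation}
The substitution $x_m\mapsto(-1)^mx_m$ changes the sign of $B_0$, so we may assume that $\dot b_1(t_0)<0$. For small $\epsilon>0$ let $\sigma(t)=\epsilon+\int_{t_0}^tb_1$, and let $I$ be the component of $\{\sigma>0\}$ containing $t_0$. In the lens $\{(t,s):t\in I,\ 0<s<\sigma(t)\}$ consider the hyperbolic system
\[
 \partial_ty+B_0\partial_sy=A_0y.
\]
The characteristics of $y_1$ are parallel to the upper boundary and start on the left half of the base. We prescribe $y_1=1$ there. For $j\geq2$ we have $|b_j|>|b_1|$ on $I$, so the characteristics of $y_j$ join the base to the upper boundary. We prescribe $y_j=0$ on the upper boundary. Integration along characteristics gives a contraction for small $\epsilon$, and thus a solution uniformly close to $(1,0,\ldots,0)$.

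Extended by zero, $y$ is a weak solution in the half-plane $s>0$. Therefore the moments
\[
 x_m(t)=\frac1{m!}\int_0^\infty s^my(t,s)\d s
\]
satisfy \eqref{eq:chain} for $m\geq1$. They are nonzero, vanish outside $I$, and are $O(\epsilon^m/m!)$.
\end{proof}

\section{An explicit criterion for rational delays}\label{sec:rational}

Let $\tau=p/q$ in lowest terms with $q\geq2$, and define
\[
 P(t)=B(t+(q-1)\tau)\cdots B(t+\tau)B(t),\qquad \Psi(t,z)=\det(zI-P(t)).
\]
Our nondegeneracy condition is
\begin{equation}\label{eq:N}
 (\Psi,\ \partial_t\Psi,\ z\,\partial_z\Psi)\neq(0,0,0)\quad\text{for all real $t$ and $z$.}
\end{equation}
It says that the real curve $\Psi=0$ is nonsingular and that $\det P$ has only simple zeros. For $n=1$ it says that the zeros of $B$ are simple and that no two of them in $\T$ differ by a multiple of $1/q$.

\begin{theorem}[Rational delays]\label{thm:rational}
Let $\tau=p/q$ with $q\geq2$, and let $A,B\in C^\infty$. If \eqref{eq:N} holds then $(\tau,A,B)\in\mathcal G$. In particular, \eqref{eq:dde} has the Floquet property.
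\end{theorem}

The theorem applies to \eqref{eq:example} for every odd $q\geq3$. Some condition is necessary: for $\tau=1/2$ the formula $x(t+m/2)=(-1)^{m(m+1)/2}\sigma(t)^m/m!$ still gives a small solution of \eqref{eq:example}. If we replace $\sin(2\pi t)$ by $c+\sin(2\pi t)$ with $0<|c|<1$ then \eqref{eq:N} holds for $\tau=1/2$, and all nonzero small solutions disappear.

The proof follows the classical scheme of resolvent bounds along rays combined with the Phragm\'en--Lindel\"of principle \cite{DS63,K93}. The task is to find enough directions with a polynomial bound.

\paragraph*{Reduction to an ordinary differential equation}
Put $\zeta=e^{-\lambda/q}$, such that $\mu=\zeta^q$ and $e^{-\lambda\tau}=\zeta^p$. By \eqref{eq:delta} the periodic vector $y(t)=(u_\lambda(t+j\tau))_{j\in\Z/q\Z}$, which has dimension $d=nq$, satisfies
\begin{equation}\label{eq:ode}
 \dot y+\lambda y=\mathcal A(t)y+\zeta^pM(t)y+\mathbf f.
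\end{equation}
Here $(\mathcal Ay)_j=A(t+j\tau)y_j$, $(My)_j=B(t+j\tau)y_{j-1}$ and $\mathbf f_j=f_\lambda(t+j\tau)$. Since $M$ is block cyclic,
\begin{equation}\label{eq:symbol}
 a(t,\xi):=\det(\xi I-\alpha M(t))=\det(\xi^qI-\alpha^qP(t))
\end{equation}
for every $\alpha\in\C$. We call an angle $\theta$ \emph{admissible} if $\alpha=-ie^{ip\theta}$ satisfies $\alpha^q=\pm1$. Then $a$ is real, and \eqref{eq:N} implies that its gradient does not vanish on $\{a=0\}\subset\T\times\R$. Consecutive admissible angles differ by $\pi/(pq)$.

\begin{lemma}\label{thm:ray}
Assume \eqref{eq:N}, and let $\theta$ be admissible. There are $\kappa\in\R$ and $C>0$ with the following property. For small $h>0$ put
\[
 \ell=\log(1/h),\qquad\beta=1+i\kappa h\ell,\qquad\zeta=e^{i\theta}(h\beta)^{-1/p},\qquad\lambda=-q\log\zeta .
\]
Then every periodic solution of \eqref{eq:ode} satisfies $\|y\|_{L^2}\leq h^{-C}\|\mathbf f\|_{H^{d-1}}$.
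\end{lemma}

\begin{proof}
We use the semiclassical calculus on $\T$, in which $\Op(\xi)=-ih\partial_t$, and a positive commutator argument with a logarithmic weight; see \cite{Z12}. We need the rules $\Op(b)\Op(c)=\Op(bc)+O(h)$ and $\Op(b)^*=\Op(\bar b)+O(h)$, G{\aa}rding's inequality, and the fact that a commutator with a scalar symbol gains a factor $h$. Its leading term is $[\Op(b),\Op(c)]=-ih\Op(\{b,c\})+O(h^2)$, where $\{b,c\}=b_\xi c_t-b_tc_\xi$.

Multiplying \eqref{eq:ode} by $-ih\beta$ gives
\[
 (\Xi-\alpha M+ih\beta\mathcal A)y=-ih\beta\mathbf f,\qquad\Xi=\beta(-ih\partial_t-ih\lambda).
\]
Since $\lambda=-\ell/\tau+O(1)$, the symbol of $\Xi$ is $\xi+ih\ell(\kappa\xi+1/\tau)+O(h)$. We apply the adjugate matrix of $\xi I-\alpha M(t)$ with $\Xi$ substituted for $\xi$. This yields $\|Qy\|\leq C\|\mathbf f\|_{H^{d-1}}$ for an operator
\[
 Q=\Op(a)+ih\ell\Op(e)+hR,\qquad e=(\kappa\xi+1/\tau)\,a_\xi .
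\]
Here $R$ is a matrix polynomial in $h\partial_t$ of degree at most $d$, with coefficients bounded in $C^\infty$ uniformly in $h$.

The compact curve $\{a=0\}$ consists of finitely many periodic orbits of the Hamiltonian vector field $a_\xi\partial_t-a_t\partial_\xi$. The integral of $e$ over one period of such an orbit is
\[
 \kappa\oint\xi\d t+\frac1\tau\oint\d t .
\]
If the orbit winds around the cylinder then $\oint\d t=\pm1$. Otherwise $\oint\xi\d t$ is, up to sign, the enclosed area. So we can choose $\kappa$ such that $e$ has nonzero mean on every orbit. Then there is a real $g\in C_c^\infty(\T\times\R)$ such that $\tilde e=e+\{a,g\}$ equals this mean on each orbit.

Let $G=\Op(g)$. The $k$-fold commutator of $G$ with $Q$ is $O(h^k)$ on $L^2$, and $\|e^{sG}\|\leq h^{-C}$ for $|s|\leq\ell$. Taylor expansion of $e^{sG}Qe^{-sG}$ in $s$ to a sufficiently high fixed order therefore gives
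\[
 \tilde Q:=e^{\ell G}Qe^{-\ell G}=\Op(a)+ih\ell\Op(\tilde e)+hR+O_{L^2\to L^2}(h).
\]
Choose a real $b\in C_c^\infty$ with $b\tilde e>0$ on $\{a=0\}$. Since $ba$ is real, $\im\langle\Op(a)v,\Op(b)v\rangle=O(h)\|v\|^2$ for $v\in H^d$. Pairing $\tilde Qv$ with $\Op(b)v$ and taking imaginary parts, we obtain
\[
 h\ell\,\re\langle\Op(b\tilde e)v,v\rangle\leq C\|\tilde Qv\|\|v\|+Ch\|v\|^2 .
\]
With $w=(1+\xi^2)^{-d/2}$ we also have $\|\Op(w)\Op(a)v\|\leq\|\tilde Qv\|+Ch\ell\|v\|$. The symbol $b\tilde e+Kw^2a^2$ has a positive lower bound for large $K$. G{\aa}rding's inequality now gives
\[
 \|v\|^2\leq C(h\ell)^{-1}\|\tilde Qv\|\|v\|+C\|\tilde Qv\|^2+C\ell^{-1}\|v\|^2 .
\]
Hence $h\ell\|v\|\leq C\|\tilde Qv\|$ for small $h$. The lemma follows with $v=e^{\ell G}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $x$ be a small solution. After an integer shift it is of class $C^{d+1}$ on $[0,\infty)$. Then $\|\mathbf f\|_{H^{d-1}}\leq C|\zeta|^C$ for $|\zeta|\geq1$ and bounded $\im\lambda$.

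Let $Y(\zeta)$ be the time-$1$ map of $\dot y=(\mathcal A+\zeta^pM)y$, and put $D(\zeta)=\det(I-\zeta^qY(\zeta))$. This function is entire and $D(0)=1$. Variation of constants in \eqref{eq:ode}, Gronwall's inequality and Cramer's rule give
\[
 |D(\zeta)|+|D(\zeta)|\,\|X(\zeta^q)\|\leq Ce^{C|\zeta|^p}.
\]
An entire quotient of two entire functions of order at most $p$ has order at most $p$ \cite{L96}. So $E(\zeta)=\langle X(\zeta^q),\varphi\rangle$ has order at most $p$ for every $\varphi\in L^2(0,1)$.

By Lemma~\ref{thm:ray}, $E(\zeta)=O(|\zeta|^C)$ on $2pq$ curves whose arguments tend to the admissible angles, and $C$ does not depend on $\varphi$. Far from the origin, the region between two consecutive curves lies in a sector with opening arbitrarily close to $\pi/(pq)$. This is less than $\pi/p$ because $q\geq2$. By the Phragm\'en--Lindel\"of principle $E$ is a polynomial of degree at most $C$. So $X$ is a polynomial and $x$ vanishes eventually. Condition \eqref{eq:N} implies that $\det B$ has finitely many zeros, and therefore $x=0$.

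The product $P$ for the adjoint equation is $P(2\tau-t)^{\mathsf T}$. Thus the adjoint satisfies \eqref{eq:N} too, and the same argument applies to it.
\end{proof}

\begin{lemma}[Transversality]\label{thm:trans}
Let $B_s$ depend smoothly on a parameter $s$ in a finite-dimensional manifold. Assume that $s\mapsto(B_s(t+j\tau))_{0\leq j<q}$ is a submersion for every $t$. Then $B_s$ satisfies \eqref{eq:N} for almost all $s$.
\end{lemma}

\begin{proof}
The matrices of corank $k$ form a manifold of codimension $k^2$. By the parametric transversality theorem, for almost all $s$ the curve $t\mapsto(B_s(t+j\tau))_j$ is transversal to all products of these manifolds. Then at each $t$ at most one factor of $P$ is singular, and its determinant has a simple zero. This is \eqref{eq:N} for $z=0$.

For $z\neq0$ write $P=\tilde PB(t)$. The map $\psi\mapsto\psi\tilde P$ is injective on the left kernel of $zI-P$. So the variations $\delta B$ of the factor $B(t)$ produce all bilinear forms $\psi\tilde P\,\delta B\,v$ on the product of the left and right kernels. This means that $(s,t,z)\mapsto zI-P_s(t)$ is transversal to the manifolds of constant corank for $z\neq0$. The same then holds for almost every fixed $s$. For such $s$ corank two or more does not occur, and the gradient of $\Psi$ is nonzero where the corank is one.
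\end{proof}

The lemma applies to the family obtained by adding all trigonometric polynomials of degree at most $q$ to a given $B$. So the open condition \eqref{eq:N} is dense, which proves Theorem~\ref{thm:main} for rational $\tau$.

\section{Irrational delays}\label{sec:irrational}

For irrational $\tau$ there are no distinguished directions. We use a perturbation that forces all small solutions to decay extremely fast over a long time interval. Then we show that such decay is incompatible with the following uniqueness statement.

\begin{lemma}\label{thm:jets}
Let $\tau$ be irrational, $A,B\in C^\infty$ and $\det B\neq0$ almost everywhere, and let $x$ be a small solution. Assume that there are $\nu$ and $k_0$ such that for every $t_0\in[0,1]$ and every component $x_a$ of $x$ there is a nonzero $c\in\R^{\nu+1}$ with
\begin{equation}\label{eq:jets}
 \sum_{i=0}^\nu c_i\,x_a^{(i)}(t_0+k)=0\quad\text{for all integers $k\geq k_0$.}
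\end{equation}
Then $x=0$.
\end{lemma}

\begin{proof}
Increase $k_0$ such that the functions $x_a(\cdot+k)$, $k\geq k_0$, are of class $C^\nu$ on $[0,1]$. The Wronskian of any $\nu+1$ of them vanishes identically. Given an open subinterval, take a largest subfamily whose Wronskian does not vanish identically on it. On a smaller interval this Wronskian has no zeros, and there all other members of the family are linear combinations of the subfamily. (If there is no such subfamily then all members vanish.) Treating the components one after another, we find an open interval $J$ on which the functions $x(\cdot+k)$, for large $k$, span a space of finite dimension.

This property passes from $J$ to its integer translates. It also passes to $J-\tau$, because $B(t)x(t-\tau+k)=\dot x(t+k)-A(t)x(t+k)$ and multiplication by $B$ is injective. Since $\tau$ is irrational, finitely many of the intervals obtained in this way cover $[-\tau,0]$. So the segments $x(\cdot+k)|_{[-\tau,0]}$ for large $k$ span a finite-dimensional $T$-invariant space. All its elements generate small solutions, so $T$ is nilpotent on it. Thus $x$ vanishes eventually, and hence identically.
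\end{proof}

Fix trigonometric polynomials $A$ and $B$ such that $\det B$ has only simple real zeros. Such pairs are dense in $C^\infty$, by transversality after adding a constant matrix to $B$. Let $Z\subset\T$ be a nonempty finite set containing these zeros. In a fixed complex strip around $\T$ we have
\begin{equation}\label{eq:Binv}
 |B(z)^{-1}|\leq C/\dist(z,Z).
\end{equation}
In this section $C$ and $C_0$ depend only on $(\tau,A,B)$.

From now on $q$ runs through the denominators of the continued fraction convergents $p/q$ of $\tau$. The points $t\pm l\tau$, $0\leq l<q$, lie within $1/q$ of the equally spaced points $t\pm lp/q$. So an arc of length $L$ contains at most $qL+3$ of them. Ordering the points by their distance from $Z$, we find for every $t$ that
\begin{equation}\label{eq:product}
 \prod_{l=0}^{q-1}\max\{\dist(t\pm l\tau,Z),1/q\}\geq\frac{q!}{(5q\,\#Z)^q}\geq C^{-q}.
\end{equation}
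For positive integers $\Lambda$ and $K$ we set
\[
 N_1=q^2,\qquad N_2=\Lambda^4q^2,\qquad\delta_1=e^{-Kq},\qquad\delta_2=e^{-5Kq}.
\]
Constants $C'$ may depend on $\Lambda$ and $K$, but not on $q$.

\begin{lemma}[Forced decay]\label{thm:decay}
There is $C_0$ such that for every $\Lambda$, every sufficiently large $K$ and every sufficiently large $q$ there are real matrix trigonometric polynomials $V_1$ and $V_2$ with the following properties.
\begin{enumerate}
\item[\rm1.] $V_i$ has degree at most $2C_0N_i$, and $\|V_i\|_\infty\leq q^{C'}\delta_i$.
\item[\rm2.] Every small solution $x$ on $[0,\infty)$ of the equation with coefficients $(A+V_1+V_2,B)$ that has $\max_{[0,\tau]}|x|=1$ satisfies
\[
 \|x\|_{L^2(s,s+1)}\leq\delta_i^{-2}\,(2^\tau/N_i)^{s/\tau}\quad\text{for $s\geq\tau+1$ and $i=1,2$.}
\]
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{sec:app}. The two perturbations play different roles below: $V_1$ is treated as part of an analytic coefficient, and $V_2$ as an error term.

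\begin{proposition}\label{thm:nowhere}
For irrational $\tau$ and every $j$ the set of pairs $(A,B)$ with $(\tau,A,B)\in\mathcal S_j$ is nowhere dense in $C^\infty$.
\end{proposition}

\begin{proof}
The set is closed. Suppose that it has an interior point $(A,B)$, which we may take of the above form. We will fix $\Lambda$ first, then $K$, and then let $q\to\infty$. Since $V_1+V_2\to0$ in $C^\infty$, the perturbed equation has a small solution $x^q$ normalized as in the definition of $\mathcal S_j$. By Lemma~\ref{thm:closed} a subsequence converges to a nonzero small solution $x$ of the unperturbed equation. Differentiating the equation shows that the convergence holds in $C^\nu$ on compact subsets of $(\nu\tau,\infty)$, for every $\nu$. We derive \eqref{eq:jets} for $x$ by a duality argument of Holmgren type \cite{H83}.

\emph{Decay on a short interval.} Fix $t_0\in[0,1]$ and a component $a$. Put
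\[
 m=Kq,\qquad\varrho=\frac K{16\pi C_0q},\qquad\kappa=\frac{6m}\varrho=96\pi C_0q^2,\qquad J=[t_0-\varrho,t_0+\varrho].
\]
The bounds on the size and degree of $V_1$ give $|V_1|\leq1$ for $|\im z|\leq2\varrho$ and large $q$. For an integer $k\geq\tau+2$ define $y_l(t)=x^q(t+k+l\tau)$ on $J$. The geometric mean of the two bounds in Lemma~\ref{thm:decay}, with weights $3/4$ and $1/4$, gives
\begin{equation}\label{eq:yl}
 \|y_l\|_{L^2(J)}\leq e^{4Kq}\Big(\frac{2^\tau}{\Lambda q^2}\Big)^l.
\end{equation}

\emph{Test functions.} Call $l\in\{1,\ldots,m\}$ \emph{singular} if $\dist(t_0+l\tau,Z)\leq4\varrho$. For large $q$ each singular $l$ determines a unique $s_l$ with $|s_l-t_0|\leq4\varrho$ and $s_l+l\tau\in Z$. There are at most $CK^2$ singular indices. Fix an integer $\nu\geq nCK^2$. It does not depend on $q$ or $t_0$.

Convolving $2m+\nu+1$ normalized indicator functions and one mollifier, all of width $\varrho/(2m+\nu+2)$, we obtain $\varphi\in C_c^\infty(J)$ with
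\[
 \varphi\geq0,\qquad\int\varphi=1,\qquad|\varphi^{(i)}|\leq\kappa^{i+1}\quad\text{for $i\leq2m+\nu$.}
\]
For $c\in\R^{\nu+1}$ let $\psi_0=\sum_i(-1)^ic_i\varphi^{(i)}e_a^{\mathsf T}$, and define row vectors recursively by
\[
 \tilde\psi_l=\psi_{l-1}B(\cdot+l\tau)^{-1},\qquad
 \psi_l=-\tilde\psi_l'-\tilde\psi_l\,(A+V_1)(\cdot+l\tau).
\]
At each singular $l$ we require $\psi_{l-1}(s_l)=0$. This keeps all functions smooth and supported in $J$. It imposes at most $\nu$ successive linear conditions on $c$, so there is a solution with $|c|=1$. This vector $c$ does not depend on $k$.

To estimate $\psi_l$ we use the norms $\|\psi\|_b=\max_{i\leq b}\kappa^{-i}\|\psi^{(i)}\|_\infty$ for $b\leq2m$. Three operations occur.
\begin{enumerate}
\item Differentiation satisfies $\|\psi'\|_{b-1}\leq\kappa\|\psi\|_b$.
\item If $\psi(s)=0$ then $\psi(t)/(t-s)=\int_0^1\psi'(s+\sigma(t-s))\d\sigma$. So division by $t-s$ obeys the same bound.
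\item If $g$ is holomorphic and bounded by $M$ on the disc $|z-t_0|\leq2\varrho$ then $\|\psi g\|_b\leq2M\|\psi\|_b$. This follows from Leibniz's rule, Cauchy's estimates and $b/(\kappa\varrho)\leq1/3$.
\end{enumerate}
On this disc, \eqref{eq:Binv} bounds $B(z+l\tau)^{-1}$ by $C/\dist(t_0+l\tau,Z)$ if $l$ is not singular. It bounds $(z-s_l)B(z+l\tau)^{-1}$ by $C$ if $l$ is singular. Each step uses at most two derivatives, and $4\varrho\geq1/q$ for large $K$. Applying \eqref{eq:product} to blocks of $q$ consecutive indices, we get
\begin{equation}\label{eq:psil}
 \|\psi_l\|_\infty+\|\tilde\psi_l\|_\infty\leq q^{C'}C^q(Cq^2)^l\quad\text{for $1\leq l\leq m$.}
\end{equation}
The constant $C$ in \eqref{eq:psil} is independent of $\Lambda$ and $K$. We choose $\Lambda\geq2^\tau e^5C$, and then $K>\log C$ large enough for Lemma~\ref{thm:decay}.

\emph{Passage to the limit.} The perturbed equation and integration by parts give
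\[
 \int\psi_{l-1}y_{l-1}=\int\psi_ly_l-\int\tilde\psi_l\,V_2(\cdot+l\tau)\,y_l .
\]
Summing over $l$ and inserting \eqref{eq:yl} and \eqref{eq:psil}, we find
\[
 \Big|\sum_ic_i\int\varphi(t)\,(x^q_a)^{(i)}(t+k)\d t\Big|=\Big|\int\psi_0y_0\Big|
 \leq q^{C'}C^qe^{4Kq}\big(e^{-5m}+e^{-5Kq}\big).
\]
The right-hand side tends to zero. Along a subsequence the unit vectors $c$ converge, while $J$ shrinks to $t_0$. So $x$ satisfies \eqref{eq:jets} for all $k\geq(\nu+1)\tau+2$. Lemma~\ref{thm:jets} gives $x=0$, which is a contradiction.
\end{proof}

Taking adjoints is a homeomorphism of the space of smooth coefficients, and $\det B$ has only simple zeros on an open dense set. By Proposition~\ref{thm:nowhere} and Baire's theorem $\mathcal G$ is dense in $C^\infty$ for every irrational $\tau$. This completes the proof of Theorem~\ref{thm:main}.

\section{Periodic orbits of nonlinear equations}\label{sec:nonlinear}

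Consider $\dot x(t)=F(x(t),x(t-1))$ for $F\in C^\infty(\R^{2n};\R^n)$, with the topology of uniform convergence of all derivatives on compact sets. After rescaling time, a nonconstant solution of minimal period $\omega$ becomes a $1$-periodic solution of
\begin{equation}\label{eq:nonlinear}
 \dot x=\omega F\circ\Gamma,\qquad\Gamma(t)=(x(t),x(t-\tau)),\qquad\tau=1/\omega.
\end{equation}
Its linearization is \eqref{eq:dde} with $A=\omega\,\partial_1F\circ\Gamma$ and $B=\omega\,\partial_2F\circ\Gamma$. The orbit is \emph{nondegenerate} if the multiplier $1$ is algebraically simple. All hyperbolic orbits are nondegenerate.

\begin{theorem}[Nonlinear equations]\label{thm:nonlinear}
For all $F$ in a dense $G_\delta$ subset of $C^\infty(\R^{2n};\R^n)$ the linearization at every nondegenerate periodic orbit has the Floquet property.
\end{theorem}

\begin{proof}
By the implicit function theorem a nondegenerate orbit continues to a branch $F\mapsto(x_F,\omega_F)$ of nondegenerate orbits on an open set $\mathcal U$. The branch is locally unique up to time shifts, continuous in $C^\infty$, and differentiable along finite-dimensional families. By separability countably many such branches contain all nondegenerate orbits of all $F$. The set of $F\in\mathcal U$ whose linearization lies in $\mathcal G$ is a $G_\delta$ set. By Baire's theorem it suffices to show that it is dense in $\mathcal U$. We do this by perturbing $F$ until Theorem~\ref{thm:rational} applies. Below, $L=\Delta(0)$ acts on real functions, and its range has codimension one in $L^2$.

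\emph{Polynomial nonlinearities.} We may start from a polynomial $F$. Then $x$ is analytic by Nussbaum's theorem \cite{N73}. We claim that $\Gamma$ is injective on $\T$ outside a countable set. Suppose that $\Gamma(t+c)=\Gamma(t)$ with $c\notin\Z$ and $\dot x_a(t)\neq0$ for some $a$. Then $\dot x(t+c)=\dot x(t)$ by \eqref{eq:nonlinear}. So the equation $x_a(t+c)=x_a(t)$ locally defines an analytic function $c(t)$, whose derivative vanishes at every such coincidence. If coincidences accumulated at our pair $(t,c)$ then $c(t)$ would be constant, and $c$ would be a period of $x$. So they are isolated, and the claim follows.

By the theorems of Tietze and Weierstrass, the functions $G\circ\Gamma$ with polynomial $G$ are therefore dense in $L^2$. In particular, some $G_0\circ\Gamma$ is not in the range of $L$.

\emph{Making $\tau$ rational.} Along $F+\epsilon G_0$ the derivative of $\omega$ is nonzero. Otherwise differentiation of \eqref{eq:nonlinear} would put $G_0\circ\Gamma$ in the range of $L$. So we may assume that $F$ is a polynomial and that $\tau=p/q$ with $q\geq3$.

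From now on we keep $\omega$ fixed. For any finite-dimensional space $\mathcal P\ni G_0$ of perturbations, the nearby pairs $(x,F+G)$ with $G\in\mathcal P$ that solve \eqref{eq:nonlinear} form a smooth manifold $\mathcal N$. Its tangent space is $\{(v,G):Lv=\omega G\circ\Gamma\}$. If $\|Lv-\omega G\circ\Gamma\|_{L^2}\leq\epsilon$ then we can make $(v,G)$ tangent by changing $v$ by $O(\epsilon)$ in the maximum norm and $G$ by $O(\epsilon)G_0$.

\emph{Separating the points $\Gamma(t+j\tau)$.} By the density shown above, the first components of tangent vectors approximate any finite collection of smooth functions $v$ if $\mathcal P$ is large enough. Since $q\geq3$, the map
\[
 v\mapsto\big(v(t+j\tau)-v(t),\ v(t+(j-1)\tau)-v(t-\tau)\big)\in\R^{2n}
\]
is onto for all $t$ and $0<j<q$. Thus, for suitable $\mathcal P$ and after shrinking $\mathcal N$, the difference $\Gamma(t+j\tau)-\Gamma(t)$ is a submersion on $\mathcal N$ for every $t$. As $2n>1$, it has no zeros in $t$ at almost every point of $\mathcal N$. We move to such a point.

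\emph{Achieving \eqref{eq:N}.} Fix $t$ and matrices $E_0,\ldots,E_{q-1}$. The points $\Gamma(t+j\tau)$ are distinct. Cutting off affine functions in small balls around them, we find $G$ with $\partial_2G(\Gamma(t+j\tau))=E_j$ and $\|G\|_\infty\leq\epsilon$. The tangent vector obtained by correcting $(0,G)$ varies $B(t+j\tau)$ by $\omega E_j+O(\epsilon)$. By compactness of $\T$ we can therefore enlarge $\mathcal P$ such that Lemma~\ref{thm:trans} applies to a neighborhood in $\mathcal N$. Hence \eqref{eq:N} holds at arbitrarily close points of $\mathcal N$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Among periodic equations with one delay, persistent small solutions occur only if the delay is a multiple of the period. For every other delay the Floquet solutions of a generic equation approximate all solutions on compact time intervals, and the components of a solution in the Floquet eigenspaces determine it. In this sense the multipliers and Jordan chains provided by the characteristic matrices of \cite{SS11} generically describe the whole linear dynamics.

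Our criterion is explicit only for rational delays. For irrational delays the proof uses Baire's theorem and does not decide the question for a given equation. We also make no claim about the convergence of Floquet series, which is a stronger property than completeness.

We leave the case of several delays open. A shorter delay adds terms to the operator $Q$ in Lemma~\ref{thm:ray} that are larger than the damping $h\ell$. It also couples the test functions of \S\ref{sec:irrational} to further intervals.

\appendix

\section{Details of the perturbation in Lemma~\ref{thm:decay}}\label{sec:app}

We choose the perturbation at random. The idea that small random perturbations control the resolvent of a non-normal operator is taken from Hager and Sj\"ostrand \cite{HS08,S09}. Here second derivatives of a determinant control the products $R(t,s)R(s,t)$ of the resolvent kernel. The irrationality of $\tau$ prevents one factor from being much smaller than the other.

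In this appendix constants other than $C_0$ may depend on $\Lambda$, but not on $K$ or $q$, and $q$ is large. We use the Frobenius norm for matrices. Let $N\in\{N_1,N_2\}$, and let $\lambda$ lie on the segment
\[
 \Sigma_N=-\tau^{-1}\log N+i[0,2\pi],
\]
such that $|e^{-\lambda\tau}|=N$. We write $\Delta=\Delta(\lambda)$ for the unperturbed operator, $d_0\geq1$ for a bound on the degrees of $A$ and $B$, and $\Pi_m$ for the projection onto the Fourier modes $|k|\leq m$. We choose the integer $C_0$, depending only on $A$ and $B$, such that for $m\geq(C_0-d_0)N$ the operator $(I-\Pi_m)(\partial_t+\lambda)^{-1}$ has norm at most $\frac12(\|A\|_\infty+N\|B\|_\infty)^{-1}$ and Hilbert--Schmidt norm at most $1$. Put $D=C_0N$.

\paragraph*{Approximate solutions are nowhere concentrated}

\begin{lemma}\label{thm:flat}
There is $C_1$ with the following property. Let $v$ be a matrix trigonometric polynomial of degree at most $D$ with $\|v\|_\infty=1$ and $\|\Delta v\|_\infty\leq e^{-C_1q}$. Then $|v|\geq e^{-C_1q}$ on a subset of $\T$ of measure at least $9/10$. The same holds for the transposed operator
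\[
 v\mapsto-\dot v+v(\lambda-A)-e^{-\lambda\tau}v(\cdot+\tau)B(\cdot+\tau).
\]
\end{lemma}

\begin{proof}
Put $\epsilon=e^{-C_1q}$. The degrees are $O(q^2)$, so $|v|\leq e^{Cq}$ and $|\Delta v|\leq e^{Cq}\epsilon$ for $|\im z|\leq8/q$. If the conclusion fails then $|v|\leq\epsilon$ on a tenth of some interval of length $1/q$, with center $t_0$, say. The two-constants theorem \cite{R95} in the disc $|z-t_0|<8/q$ gives $|v|\leq e^{Cq}\epsilon^c$ for $|z-t_0|\leq4/q$, with an absolute constant $c\in(0,1)$.

Let $M_l$ be the maximum of $|v|$ on the disc with center $t_0-l\tau$ and radius $r_l=4/q-2l/q^2$, for $0\leq l\leq q$. One of the two circles around $t_0-l\tau$ with radii $r_{l+1}$ and $r_{l+1}+q^{-2}$ has distance at least $q^{-2}/2$ from $Z$. On this circle $|\dot v|\leq q^2M_l$, and
\[
 v(z-\tau)=e^{\lambda\tau}B(z)^{-1}\big[\dot v+(\lambda-A)v-\Delta v\big](z).
\]
Since $|e^{\lambda\tau}|\leq q^{-2}$, the maximum principle and \eqref{eq:Binv} give $M_{l+1}\leq\beta_l(M_l+e^{Cq}\epsilon)$. Here $\beta_l=C/\dist(t_0-l\tau,Z)$ if this distance exceeds $8/q$, and $\beta_l=Cq^2$ for the boundedly many other $l$. By \eqref{eq:product} all $M_l$ are at most $e^{Cq}\epsilon^c$. The discs cover $\T$, so $1\leq e^{Cq}\epsilon^c$. This is false if $C_1>C/c$. For the transposed operator we use the centers $t_0+l\tau$.
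\end{proof}

\paragraph*{Traces control the resolvent}
Let $E_{ab}$ denote the matrix units. Let $\mathcal W_N$ consist of the functions $\cos(2\pi kt)E_{ab}$ and $\sin(2\pi kt)E_{ab}$ with $0\leq k\leq2D$, and of all sums of two of them. This set has at most $q^C$ elements, which we regard as multiplication operators. Put $C_2=9C_1$ and $\eta=e^{-C_2q}$.

\begin{lemma}\label{thm:trace}
Let $\|V\|_\infty\leq\eta$, and assume that $R=(\Delta-V)^{-1}$ exists. Then $\rho=\|R\|_{\HS}$ satisfies
\[
 \rho\leq\eta^{-1}\qquad\text{or}\qquad\rho^2\leq\eta^{-1}\Theta,\quad\text{where }\Theta=\max_{W\in\mathcal W_N}|\tr(RWRW)|.
\]
\end{lemma}

\begin{proof}
Assume that $\rho>\eta^{-1}$, and put $a_m=\|(I-\Pi_m)R\|_{\HS}$. The identity $\Delta R=I+VR$ and the choice of $C_0$ give
\[
 a_m\leq\tfrac12a_{m-d_0}+1+\eta\rho\quad\text{for $m\geq(C_0-d_0)N$.}
\]
After $N$ iterations we have $a_D\leq C\eta\rho$. The identity $R\Delta=I+RV$ gives the same bound for $R(I-\Pi_D)$. So $G=\Pi_DR\Pi_D$ satisfies
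\begin{equation}\label{eq:RG}
 \|R-G\|_{\HS}\leq C\eta\rho .
\end{equation}
With $\Pi=\Pi_{D+d_0}$ we have $\Delta G=\Pi(I+VR)-\Pi\Delta(R-G)$ and $\|\Pi\Delta\|\leq CN$. Hence $\|\Delta G\|_{\HS}\leq q^C\eta\rho$, and likewise for $G\Delta$. The integral kernels of these two operators are trigonometric polynomials of degree $O(q^2)$, so their maximum norms obey a bound of the same form.

Let $g=\max|G(t,s)|\geq\rho/2$, attained for $s=s_*$. Lemma~\ref{thm:flat}, applied to $G(\cdot,s_*)/g$, gives $|G(t,s_*)|\geq e^{-C_1q}g$ for all $t$ in a set of measure at least $9/10$. For each such $t$ we apply the transposed version to the normalized function $G(t,\cdot)$. It follows that $|G(t,s)|\geq e^{-2C_1q}g$ on a subset of $\T^2$ of measure at least $0.81$. This set meets its mirror image in measure more than $1/2$, so
\begin{equation}\label{eq:lower}
 \tfrac12e^{-8C_1q}g^4\leq\iint|G(t,s)|^2|G(s,t)|^2=\sum_{a,b,c,d}\iint|\Omega_{abcd}|^2,
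\end{equation}
where $\Omega_{abcd}(t,s)=G_{ab}(t,s)G_{cd}(s,t)$.

In $|\Omega|^2=\Omega\bar\Omega$ we replace the first factor by $R_{ab}(t,s)R_{cd}(s,t)$. By \eqref{eq:RG} this changes the integral by at most $Cg^2\eta\rho^2$. The second factor is a combination of at most $q^C$ products $w(s)w'(t)$ of sines and cosines of degree at most $2D$, with coefficients $O(g^2)$. For each of them
\[
 \iint R_{ab}(t,s)R_{cd}(s,t)w(s)w'(t)=\tr\big(R\,wE_{bc}\,R\,w'E_{da}\big),
\]
which is $O(\Theta)$ by polarization. So \eqref{eq:lower} implies $\frac18e^{-8C_1q}\rho^2\leq q^C\Theta+C\eta\rho^2$. The claim follows for large $q$.
\end{proof}

\paragraph*{Averaging over the perturbation}
Let $K\geq2C_2$, and set
\[
 V_i=\delta_i\sum_{W\in\mathcal W_{N_i}}z_{i,W}W,\qquad V=V_1+V_2,
\]
where the $z_{i,W}$ are independent and uniformly distributed in $[-1,1]$. Then part 1 of Lemma~\ref{thm:decay} holds, and $\|V\|_\infty\leq\eta$. For a large fixed $\lambda_0>0$ consider the regularized determinant \cite{S05}
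\[
 \mathcal D(\lambda,z)={\det}_2\big[(\partial_t+\lambda_0)^{-1}(\Delta(\lambda)-V)\big].
\]
It is entire in all variables, and $|\mathcal D(\lambda_0,z)|\geq1/2$. The inequality $|{\det}_2(I+S)|\leq\exp(\|S\|_{\HS}^2/2)$ gives $\log|\mathcal D|\leq M:=q^C$ for $|\lambda|=O(\log q)$ and $|z_{i,W}|\leq4$. Where $\mathcal D\neq0$ we have
\begin{equation}\label{eq:second}
 \partial_{z_{i,W}}^2\log\mathcal D=-\delta_i^2\tr(RWRW).
\end{equation}

We need an elementary fact in one variable. Let $\phi$ be holomorphic with $\log|\phi|\leq M$ on $|\zeta|<4$. Let $|\zeta_0|\leq1$ and $M_0=M-\log|\phi(\zeta_0)|$. Then
\begin{equation}\label{eq:jensen}
 \int_{-1}^1\Big(M-\log|\phi|+|(\log\phi)''|^{1/4}\Big)\d\zeta\leq C(1+M_0).
\end{equation}
Indeed, by the Poisson--Jensen formula $\phi$ has $O(M_0)$ zeros $\zeta_k$ in $|\zeta|<3$. The function $\log|\phi|-M-\sum_k\log|\zeta-\zeta_k|$ is harmonic and $O(M_0)$ on $|\zeta|<2$. The integrals of $\big|\log|\zeta-\zeta_k|\big|$ and $|\zeta-\zeta_k|^{-1/2}$ over $[-1,1]$ are uniformly bounded, and \eqref{eq:jensen} follows.

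Let $\langle\cdot\rangle_i$ denote the mean over $z$ and $\lambda\in\Sigma_{N_i}$. We first apply \eqref{eq:jensen} in the variable $\lambda$. We rescale by a factor of order $\log q$, such that $\Sigma_{N_i}$ lies in $[-1,1]$ and $\lambda_0$ corresponds to $\zeta_0$. This gives $\langle M-\log|\mathcal D|\rangle_i\leq q^C$. Next we apply \eqref{eq:jensen} in the variable $z_{i,W}$, and average over $\zeta_0\in[-1,1]$ and over all other variables. By \eqref{eq:second},
\[
 \big\langle|\tr(RWRW)|^{1/4}\big\rangle_i\leq q^C\delta_i^{-1/2}\quad\text{for all $W\in\mathcal W_{N_i}$.}
\]
Summing over $W$ and using Lemma~\ref{thm:trace} and $K\geq2C_2$, we get
\[
 \langle\rho^{1/2}\rangle_i\leq\eta^{-1/2}+q^C\eta^{-1/4}\delta_i^{-1/2}\leq\tfrac12\delta_i^{-3/4}.
\]
So there is a choice of $z$ for which the mean of $\rho^{1/2}$ over $\Sigma_{N_i}$ is at most $\delta_i^{-3/4}$ for both $i=1$ and $i=2$. We fix this $z$.

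Let $x$ be a normalized small solution of the perturbed equation. By \eqref{eq:Xbound} the mean of $\|X\|^{1/2}$ over the circle $|\mu|=N_i^{1/\tau}$ is at most $q^C\delta_i^{-3/4}$. Since $\|X\|^{1/2}$ is subharmonic, $\|X\|\leq q^C\delta_i^{-3/2}$ on the circle of half this radius. Estimate \eqref{eq:cauchy} gives
\[
 \|x\|_{L^2(s,s+1)}\leq q^C\delta_i^{-3/2}(2^\tau/N_i)^{s/\tau}\quad\text{for $s\geq\tau+1$.}
\]
For large $q$ this implies part 2 of Lemma~\ref{thm:decay}.\qed

\end{document}
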